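\documentclass[rmp,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Attractive $Sp(2n)$ Fermi gases in one dimension: From Bethe ansatz to the equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the groundstate of the integrable one-dimensional Fermi gas with $Sp(2n)$ symmetry in the attractive regime.
For $n=2$ this is the $SO(5)$ spin-3/2 gas, whose attractive side has been an open problem.
We prove that, for every $n$, coupling and density, the quasimomenta group into singlet clusters of $2n$ atoms, $\lambda\pm \mathrm{i}c,\dots,\lambda\pm\mathrm{i}nc$, and that the energy follows from a single Fredholm equation.
No string hypothesis is made.
The deviations from the cluster pattern are proved to be exponentially small in the system size, and the finite-size correction to the energy is that of central charge one.
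In particular, the spin-3/2 groundstate consists of quartets at all couplings, although the one-loop renormalization group places this model exactly on the boundary between the quartetting and pairing phases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exactly solved fermions with large spin}

The spin-1/2 Fermi gas with delta-function interaction in one dimension (1D) was solved by Gaudin (1967) and Yang (1967).
Sutherland (1968) extended the Bethe ansatz (BA) solution to an arbitrary number of components, and Takahashi (1970) derived the Fredholm equations for the attractive case from a string ansatz.
In these models all collision channels have the same coupling.

A second integrable family, with spin exchange, was found by Jiang, Cao and Wang (2009, 2011).
The atoms have spin $n-\frac12$, the singlet coupling is $n+1$ times that of the other channels, and the symmetry is $Sp(2n)$.
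These authors obtained the nested BA equations and the groundstate for repulsion.
For attraction the root patterns are more intricate, and the review by Guan, Batchelor and Lee (2013) lists even the first new case, $Sp(4)\simeq SO(5)$, as an open problem.
Bound states have been analysed in related models: relativistic spin-3/2 fermions (Controzzi and Tsvelik, 2006), an $SO(4)$ Fermi gas (Jiang {\em et al.}, 2015) and matrix-valued spinor Bose gases (K\"oper and Gasenzer, 2026).
To our knowledge the attractive $Sp(2n)$ groundstate has not been determined for any $n\ge2$, with or without a string hypothesis.

\subsection{Pairs versus quartets}

Bosonization predicts two phases for attractive large-spin fermions, one made of singlet pairs and one made of $2n$-atom molecules (Wu, 2005; Lecheminant, Boulat and Azaria, 2005).
For spin 3/2, with singlet and quintet couplings $g_0$ and $g_2$, Wu found at one loop that they are separated by an Ising transition on the line $g_0=3g_2<0$.
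He noted that higher orders can move this boundary.
The integrable line is precisely $g_0=3g_2$, so the one-loop analysis does not decide what its groundstate is.
We show that it is made of quartets.

\subsection{Outline of this article}

In Sec.~II we define the model, state the results and derive exact relations for the groundstate quasimomenta.
In Sec.~III we solve these relations in the dilute limit and continue the solution to arbitrary density.
The thermodynamic limit is taken in Sec.~IV, and Sec.~V gives a conclusion and outlook.

Several of the tools are borrowed.
Following a nondegenerate groundstate by continuity is the strategy of Yang and Yang (1966), and the nondegeneracy comes from the spin-reflection positivity of Lieb (1989).
Fusion is due to Kulish, Reshetikhin and Sklyanin (1981); for $Sp(2n)$ chains see Reshetikhin (1985) and Li {\em et al.} (2021).
The Baxter operator of order $2n+2$ is that of Kuniba {\em et al.} (2002), and the entire functions below are modelled on the $osp(2|2n)$ transfer matrices of Tsuboi (1999).
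We derive each relation in the form needed here.

\section{The $Sp(2n)$ model}

Let $V=\mathbb C^{2n}$ have basis $e_a$, $a=\pm1,\dots,\pm n$.
On $V\otimes V$ let $P$ be the permutation and $K=|\Omega\rangle\langle\Omega|$, where $\Omega=\sum_a{\rm sgn}(a)\,e_a\otimes e_{-a}$.
In units $\hbar=2m=1$ the Hamiltonian for $N$ fermions on a ring of length $L$ is
\begin{equation}
{\cal H}=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}-2c\sum_{i<j}C_{ij}\,\delta(x_i-x_j),\qquad C=\tfrac12(1-P+K),\qquad c>0 .
\end{equation}
The matrix $C$ equals $0$ on symmetric tensors, $1$ on the space $\Lambda_0^2$ of traceless antisymmetric tensors, and $\kappa:=n+1$ on the singlet $\Omega$.
Throughout $N=2nM$.

It is convenient to twist the boundary condition to $\psi(x_j)=g_j\psi(x_j+L)$.
Here $g={\rm diag}(\mathrm e^{\mathrm i\theta_a})$, with $\theta_{-a}=-\theta_a$ and fixed angles $0<\theta_1<\dots<\theta_n<\pi$.
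The {\em twisted groundstate} is the lowest state with $N/2$ atoms in the components $a>0$.
For $g=1$ this sector contains the absolute groundstate, because every $Sp(2n)$ multiplet with even $N$ has a vector of zero weight.

\subsection{Groundstate energy and root pattern}

Let ${\cal P}=\{1,\dots,2n\}\setminus\{n\}$ and
\begin{equation}
\varepsilon_n=\frac{n(n+1)(2n+1)}{3},\qquad
{\cal K}(\lambda)=\frac1\pi\sum_{p\in{\cal P}}\frac{pc}{p^2c^2+\lambda^2}.
\end{equation}

\medskip\noindent{\bf Theorem 1.}
{\em With periodic boundary conditions, the groundstate energy per unit length converges, as $L\to\infty$ and $N/L\to\rho>0$, to}
\begin{equation}
e(\rho)=\int_{-B}^{B}\left(2n\lambda^2-\varepsilon_nc^2\right)\sigma(\lambda)\,d\lambda ,\label{energy}
\end{equation}
{\em where $\sigma$ and $B$ are uniquely determined by}
\begin{equation}
\sigma(\lambda)+\int_{-B}^{B}{\cal K}(\lambda-\lambda')\sigma(\lambda')\,d\lambda'=\frac n\pi,\qquad \rho=2n\int_{-B}^{B}\sigma(\lambda)\,d\lambda .\label{Fredholm}
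\end{equation}

For real $\lambda_1<\dots<\lambda_M$ define
\begin{equation}
Z(\lambda)=2nL\lambda-\sum_{l=1}^M\sum_{p\in{\cal P}}2\arctan\frac{\lambda-\lambda_l}{pc},\qquad I_j=j-\frac{M+1}2 .
\end{equation}

\medskip\noindent{\bf Theorem 2.}
{\em Fix $n$, $c$, the twist and $\rho_0>0$.
There are $\eta,L_0>0$ such that, for all $M$ and all $L\ge\max(L_0,N/\rho_0)$, the twisted groundstate is nondegenerate and its quasimomenta satisfy}
\begin{equation}
k_{p,j}=\lambda_j-\mathrm ipc+O(\mathrm e^{-\eta L}),\qquad Z(\lambda_j)=2\pi I_j+O(\mathrm e^{-\eta L})\label{pattern}
\end{equation}
{\em for $p=\pm1,\dots,\pm n$ and $j=1,\dots,M$.
With $\rho=N/L$ and the sound velocity $v_c=\sqrt{2\rho e''(\rho)}$, its energy is}
\begin{equation}
E=Le(\rho)-\frac{\pi v_c}{6L}+O(L^{-3}).\label{FSC}
\end{equation}

For $n=1$, Eq.~(\ref{Fredholm}) is Gaudin's equation.
For $n\ge2$ the clusters are not equally spaced strings, since the member $p=0$ is missing.

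\subsection{Uniqueness of the groundstate}

\noindent{\bf Lemma 1.}
{\em The twisted groundstate is nondegenerate and analytic in $c$ for all $c\ge0$, and it has zero weight.}

\medskip\noindent{\em Proof.}
At $c=0$ the one-particle levels with $a>0$ are nondegenerate, and the lowest $nM$ of them contain $M$ of each component.
The components $a<0$ carry the opposite momenta.
This state is unique and has zero weight.

Let $c>0$, and move the twist into the kinetic energy by a gauge transformation.
The atoms with $a<0$ live in the complex conjugate of the Hilbert space $\mathfrak h$ of the atoms with $a>0$.
A state is therefore a Hilbert--Schmidt operator $X$ on $\mathfrak h$.
The interaction between the two groups is $-2c\int[\rho^+\rho^-+\sum_{a,b>0}\rho^+_{ab}\rho^-_{ab}]\,dx$, where $\rho^\pm_{ab}=\psi^\dagger_{\pm a}\psi_{\pm b}$ and $\rho^\pm=\sum_a\rho^\pm_{aa}$.
Hence
\[
{\cal H}X=hX+Xh-\frac{2c}L\sum_O OXO^\dagger ,
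\]
where $h$ is the Hamiltonian of one group and $O$ runs over the Fourier modes of $\rho^+$ and $\rho^+_{ab}$.
Truncate the sum to finitely many modes.
Every term of the Dyson series for $\mathrm e^{-\tau{\cal H}}$ then preserves the cone $X\ge0$, and the series increases as modes are added.
The truncations converge in norm resolvent sense, since the delta-function is infinitesimally form bounded.
It follows that the positive and negative parts of a Hermitian groundstate are again groundstates.

Let $X\ge0$ be a groundstate.
Then $\mathrm e^{-\tau E}X$ dominates the Dyson terms of order zero and one.
So $\ker X$ is invariant under $\mathrm e^{-\tau h}$ and, letting $\tau\to0$, under every $O^\dagger$.
A projection commuting with all $O$ is multiplication by the indicator function of a set of configurations.
If it also commutes with $h$, it preserves $H^1$ on the connected region $x_1<x_2<\cdots$, and so is $0$ or $1$.
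Thus $\ker X=0$.
Every Hermitian groundstate is therefore definite, and no two can be orthogonal.
Since ${\cal H}$ commutes with $X\mapsto X^\dagger$, the groundstate is unique.
Analyticity follows from perturbation theory for forms (Kato, 1966), and the weight is constant by continuity. $\Box$

\subsection{Bethe ansatz solution}

Write $u_j=\mathrm ik_j$.
In the region $x_1<\dots<x_N$ a Bethe wave function is a sum of terms $\exp(\sum_ju_{\pi(j)}x_j)$ with amplitudes in $V^{\otimes N}$.
Suppose that two adjacent slots carry $u$ and $u'$, and put $w=u-u'$.
The contact condition relates the amplitude $\xi$ to the amplitude $\xi'$ of the exchanged ordering by
\begin{equation}
(w+cC)\,\xi'=-P\,(w-cC)\,\xi .\label{contact}
\end{equation}
For $c=1$ the scattering matrix is
\begin{equation}
S(w)=\frac{w-C}{w+C}=\frac{R(w)}{1+1/w},\qquad R(w)=1+\frac Pw-\frac K{w+\kappa}.
\end{equation}
It obeys the Yang--Baxter equation (YBE), and $S(w)S(-w)=1$ (Reshetikhin, 1985; Jiang, Cao and Wang, 2011).
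As in Yang (1967), the wave function is an eigenfunction with $E=-\sum u_j^2$ if
\begin{equation}
\mathfrak R_j\,\xi=\mathrm e^{-u_jL}\xi,\qquad \mathfrak R_j=S_{j,j-1}\cdots S_{j1}\,g_j\,S_{jN}\cdots S_{j,j+1},\label{Yang}
\end{equation}
where $S_{jl}=S(u_j-u_l)$ and the $\mathfrak R_j$ commute.

At $c=0$ the $N$ groundstate momenta are distinct, and the matrices $\mathfrak R_j=g_j$ have simple joint spectrum.
The implicit function theorem then solves Eq.~(\ref{Yang}) for small $c$.
The $k_j$ are real because the $\mathfrak R_j$ are unitary for real $k$.
The solution tends to the free groundstate, so it is the groundstate for small $c$.
Reflection in space combined with $e_a\to{\rm sgn}(a)e_{-a}$ is a symmetry, so the set $\{k_j\}$ is symmetric about zero.

For small $c$, the groundstate is thus an eigenfunction, inside the ordered region, of every symmetric polynomial in the $\partial/\partial x_j$.
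By Lemma 1 this remains true for all $c$, with analytic eigenvalues.
This defines the quasimomenta at every coupling.

From now on we scale to $c=1$, so that weak coupling means small $L$.
The polynomial
\[
q(v)=\prod_{j=1}^N(v-u_j)
\]
is even, with real coefficients that are analytic in $L$.
Call $L$ {\em regular} if no two roots differ by an integer, zero included.
Small $L$ is regular, so the other values form a discrete set.

\subsection{Functional relations}

Let $W_a\subset V^{\otimes a}$ be the traceless antisymmetric tensors, so that $W_{n+1}=0$.
Let $\chi_a$ be the trace of $g$ on $W_a$.
Define $t_0=1$ and
\begin{equation}
t_a(v)={\rm tr}_{W_a}\,{\cal T}_1\left(v+\tfrac{a-1}2\right){\cal T}_2\left(v+\tfrac{a-3}2\right)\cdots{\cal T}_a\left(v-\tfrac{a-1}2\right),
\end{equation}
with ${\cal T}_0(v)=g_0R_{0N}(v-\frac\kappa2-u_N)\cdots R_{01}(v-\frac\kappa2-u_1)$.
Since $\ker R(1)=\Lambda_0^2$, the YBE shows that $R_{1l}(w)R_{2l}(w-1)\cdots R_{al}(w-a+1)$ preserves $W_a$.
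The $t_a$ commute with each other, again by the YBE.
Put
\[
\alpha(w)=\mathrm e^{-wL}\frac{q(w+1)}{q(w)},\qquad \beta(w)=\mathrm e^{wL}\frac{q(w-1)}{q(w)} .
\]

\noindent{\bf Lemma 2.}
{\em For small $L$ the amplitude $\xi$ is an eigenvector of $t_a(v)$.
The eigenvalue has only simple poles, at $u_j\pm\frac{n+2-a}2$, with residues}
\begin{equation}
t_{a-1}\left(u_j+\tfrac{n+1-a}2\right){\rm Res}_{u_j}\alpha,\qquad t_{a-1}\left(u_j-\tfrac{n+1-a}2\right){\rm Res}_{u_j}\beta\label{residues}
\end{equation}
{\em respectively. Moreover}
\begin{equation}
t_n(u_j)=0,\qquad t_a(v)=\chi_a+O(v^{-2}).\label{closure}
\end{equation}

\noindent{\em Proof.}
The symplectic transpose exchanges $P$ and $K$, so $R^t(w)=R(-w-\kappa)$.
The two residues of the operator $t_1$ belonging to $u_j$ are therefore $\mathfrak R_jq(u_j+1)/q'(u_j)$ and $\mathfrak R_j^{-1}q(u_j-1)/q'(u_j)$.
The $\mathfrak R_j$ have simple joint spectrum, so $\xi$ is an eigenvector of all $t_a$, and Eq.~(\ref{residues}) holds for $a=1$.

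In the fused product at site $l$, the identities
\[
R_{i-1,l}(1)P_{il}=P_{il}R_{i-1,i}(1),\qquad K_{il}R_{i+1,l}(-\kappa-1)=K_{il}R_{i+1,i}(1)
\]
produce a factor that annihilates $W_a$.
Only the $P$ pole of the first factor and the $K$ pole of the last factor survive.
Up to sign, their residues at site $j$ are
\[
R_{21}(-1)\cdots R_{a1}(1-a)P_{1j},\qquad R_{a-1,a}(-1)\cdots R_{1a}(1-a)K_{aj}.
\]
The range of $R(-1)$ is $\Lambda_0^2$.
These operators therefore map $V\otimes W_{a-1}$ and $W_{a-1}\otimes V$, respectively, into $W_a$.
The trace of the residue may then be taken over the larger space, where it factorizes as in Eq.~(\ref{residues}).
The case $a=n+1$ gives $t_n(u_j)=0$.
The $1/v$ coefficient of $t_a$ is a Cartan generator, which vanishes at zero weight. $\Box$

\medskip
For any regular $L$ we define $t_a(v)$ recursively by Eq.~(\ref{residues}) and $t_a(\infty)=\chi_a$.
Equation (\ref{closure}) is an analytic identity in $L$.
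So are the characteristic equations stating that $t_a(v)$ and $\mathrm e^{-u_jL}$ are eigenvalues of the corresponding matrices.
Continuing along the real axis, with small detours around the nonregular points, shows that they hold for all regular $L$.

Now define
\begin{align}
\tau_{dab}(v)&=(-1)^a\,t_a\left(v+\tfrac{d-b}2\right)\prod_{i=1}^d\beta(v+i)\prod_{i=1}^b\alpha(v-i),\qquad d+a+b=n,\nonumber\\
T(v)&=\sum_{d+a+b=n}\tau_{dab}(v),\qquad U(v)=\frac{q(v-1)}{q(v)}\sum_{d+a=n}\tau_{da0}(v),\nonumber\\
T_1(v)&=t_1(v)-\alpha\left(v-\tfrac\kappa2\right)-\beta\left(v+\tfrac\kappa2\right).
\end{align}

\noindent{\bf Lemma 3.}
{\em For regular $L$ the functions $T_1$, $T/q$ and $U$ are entire.}

\medskip\noindent{\em Proof.}
For $T_1$ this is Eq.~(\ref{residues}).
The two products in $\tau_{dab}$ telescope to exponentials times $q(v)/q(v+d)$ and $q(v)/q(v-b)$.
Together with $t_n(u_j)=0$, this shows that every $\tau_{dab}$ vanishes at the $u_j$.
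The factor $t_a$ has poles at $u_j+b+1$ and $u_j-d-1$.
By Eq.~(\ref{residues}) they cancel the poles of the products in $\tau_{d,a-1,b+1}$ and $\tau_{d+1,a-1,b}$, respectively.
This accounts for all poles of $T$.
In $U$ the only unmatched poles are at $u_j+1$, and $q(v-1)$ removes them. $\Box$

\medskip
Let $\Gamma=\{\mathrm e^{\pm\mathrm i\theta_1},\dots,\mathrm e^{\pm\mathrm i\theta_n},1,-1\}$.
The decomposition $\Lambda^aV=W_a\oplus W_{a-2}\oplus\cdots$ for $a\le n$ shows that these $2\kappa$ points are the simple zeros of
\[
\Pi(\gamma)=\sum_{b=1}^\kappa(-1)^{\kappa-b}\chi_{\kappa-b}\,(\gamma^b-\gamma^{-b}).
\]
For a polynomial $Q$ put
\begin{equation}
\Sigma_\pm(v)=\sum_{b=1}^{\kappa}(-1)^{\kappa-b}\gamma^{\pm b}\,\frac{t_{\kappa-b}(v\pm\frac b2)\,Q(v\pm b)}{q(v\pm b\mp\frac12)},\qquad
{\cal L}_\gamma Q=q(v-\tfrac12)\Sigma_+-q(v+\tfrac12)\Sigma_- .
\end{equation}

\noindent{\bf Lemma 4.}
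{\em For regular $L$ and each $\gamma\in\Gamma$ there is a monic polynomial $Q_\gamma$ of degree $N$ with ${\cal L}_\gamma Q_\gamma=0$ and}
\begin{equation}
\gamma\,Q_\gamma(u_j+\tfrac12)=\mathrm e^{u_jL}Q_\gamma(u_j-\tfrac12),\qquad j=1,\dots,N .\label{BQ}
\end{equation}

\noindent{\em Proof.}
Let $Q$ be any polynomial satisfying Eq.~(\ref{BQ}), and let $u$ be a root of $q$.
In $\Sigma_+$, the poles of the terms $b$ and $b+1$ at $u-b-\frac12$ cancel by Eqs.~(\ref{residues}) and (\ref{BQ}).
The pole at $u-\frac12$ is absent because $t_n(u)=0$.
Only $u+\frac12$ remains, and likewise $\Sigma_-$ has poles only at $u-\frac12$.
So $y={\cal L}_\gamma Q$ is a polynomial.

Let $\Sigma'_\pm$ denote the sums without the term $b=1$.
Equation (\ref{residues}) gives
\begin{align*}
y(u+\tfrac12)&=-q(u+1)\left[\gamma^{-1}\mathrm e^{-uL}\Sigma'_+(u-\tfrac12)+\Sigma_-(u+\tfrac12)\right],\\
y(u-\tfrac12)&=q(u-1)\left[\Sigma_+(u-\tfrac12)+\gamma\,\mathrm e^{uL}\Sigma'_-(u+\tfrac12)\right].
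\end{align*}
The terms $b=1$ of $\Sigma_\pm(u\mp\frac12)$ are $(-1)^n\gamma^{\pm1}t_n'(u)Q(u\pm\frac12)/q'(u)$.
Using Eq.~(\ref{BQ}) again,
\begin{equation}
\gamma\,\mathrm e^{uL}\,\frac{y(u+\frac12)}{q(u+1)}+\frac{y(u-\frac12)}{q(u-1)}=0 .\label{dual}
\end{equation}
If $Q$ is monic of degree $d$, Eq.~(\ref{closure}) and $\Pi(\gamma)=0$ give
\[
y=(d-N)\,\gamma\,\Pi'(\gamma)\,v^{d-1}+O(v^{d-2}).
\]
The $2N$ points $u_j\pm\frac12$ are distinct.
The solutions of Eq.~(\ref{BQ}) of degree at most $2N$ therefore form a space of dimension $N+1$.
The solutions of Eq.~(\ref{dual}) of degree at most $2N-1$ form a space of dimension $N$.
Hence ${\cal L}_\gamma$ has a nontrivial kernel.
Since $\Pi'(\gamma)\ne0$, a polynomial in the kernel has degree $N$. $\Box$

\section{Solutions to the discrete Bethe ansatz equations}

In this section $\eta$ denotes a positive constant that may decrease from line to line.
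We use the following consequence of Cauchy's formula.
Let $r_1,r_2$ be monic polynomials of the same fixed degree, with zeros in the inner half of a disc.
If $r_1/r_2$ differs by $O(x)$ on the boundary from a function holomorphic in the disc, then $r_1/r_2=1+O(x)$ there.
The reason is that $r_1/r_2-1$ is holomorphic outside and vanishes at infinity.
We refer to this as the {\em cancellation principle}.

\subsection{The singlet cluster}

\noindent{\bf Lemma 5.}
{\em On the infinite line, $2n$ atoms have an exponentially localized singlet bound state of energy $-\varepsilon_n$.}

\medskip\noindent{\em Proof.}
Take the rapidities $\pm1,\dots,\pm n$, for which $-\sum u^2=-\varepsilon_n$.
Call an ordering {\em allowed} if $p$ precedes $p-1$ and $p-\kappa$ whenever these belong to the set.
An initial segment with $s$ positive and $r$ negative entries then has $r\le s$, and its sum is at least $r(n-r)+s-r$.
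This is positive for every proper nonempty segment.
The exponentials of allowed orderings therefore decay in all relative coordinates.

Give the ordering $(n,-1,n-1,-2,\dots,1,-n)$ the amplitude $\Omega^{\otimes n}$.
Allowed orderings are connected by exchanges with $2\le|w|\le n$, for which $S$ is invertible.
So Eq.~(\ref{contact}) defines all their amplitudes, consistently by the YBE.
Give every other ordering amplitude zero.
Equation (\ref{contact}) then requires only that adjacent entries $(p,p-\kappa)$ carry $\Omega$, and that adjacent entries $(p,p-1)$ carry a tensor in $\Lambda_0^2$.

Adjacent entries $(p,p-\kappa)$ are preceded by exactly the entries of the earlier pairs.
The amplitude thus comes from $\Omega^{\otimes n}$ by operators acting on other slots, which proves the first condition.

The second condition is unchanged when a third entry passes both $p$ and $p-1$, by the YBE.
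Such moves, together with exchanges in other slots, connect every allowed ordering in which $p,p-1$ are adjacent to the decreasing ordering.
It is therefore enough to check one case.
Exchanging the middle entries of $(p,p-\kappa,p-1,p-1-\kappa)$ gives a multiple of
\[
P_{23}R_{23}(-n)\,\Omega_{12}\Omega_{34}=\Omega_{13}\Omega_{24}-\Omega_{14}\Omega_{23}-\tfrac1n\Omega_{12}\Omega_{34}.
\]
This tensor is antisymmetric and traceless in the slots $12$ and in the slots $34$. $\Box$

\medskip
Cut this state off smoothly at diameter $\sqrt L$.
Place $M$ copies on the ring, with their centres in the groundstate of hard rods of length $2\sqrt L$ (Girardeau, 1960), and antisymmetrize.
The clusters do not overlap, and singlets do not feel the twist.
At fixed $M$ this trial state gives
\begin{equation}
E\le-M\varepsilon_n+\frac{1+o(1)}{2nL^2}\sum_{j=1}^M(2\pi I_j)^2,\qquad L\to\infty .\label{trial}
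\end{equation}

\subsection{The dilute limit}

\noindent{\bf Lemma 6.}
{\em Fix $M$ and let $L\to\infty$ through regular values.
The roots can be labelled so that $u_{p,j}=p+\mathrm i\lambda_j+O(\mathrm e^{-\eta L})$, with real $\lambda_j$ and $2nL\lambda_j=2\pi I_j+o(1)$.}

\medskip\noindent{\em Proof.}
(i) {\em The roots stay bounded.}
The number $\mathrm e^{u_jL}$ is an eigenvalue of $\mathfrak R_j^{-1}$.
This matrix is bounded unless another root lies within $\frac12$ of $u_j-1$ or $u_j-\kappa$.
So for large $L$ every root with ${\rm Re}\,u_j\ge1$ has such a neighbour.
As there are only $N$ roots and $q$ is even, the real parts are bounded.
The imaginary parts are then bounded by $E=\sum({\rm Im}\,u_j)^2-\sum({\rm Re}\,u_j)^2$ and Eq.~(\ref{trial}).
Pass to a subsequence on which $q$ converges, and let $m(u)$ be the multiplicity of $u$ in the limit.

(ii) {\em Constraints on the limit.}
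Away from half-integer translates of the limiting roots, $t_a$ is an eigenvalue of a bounded matrix.
The term $\tau_{dab}$ is thus a bounded function times the exponential of $L[(d-b)v+\frac12d(d+1)+\frac12b(b+1)]$.
The term $\tau_{n00}$ dominates $T$ for ${\rm Re}\,v>0$, and it dominates $U$ for ${\rm Re}\,v>-\kappa/2$.
The term $\beta$ dominates $T_1$ for ${\rm Re}\,v>0$.

Divide each function of Lemma 3 by its dominant exponential.
The quotient is holomorphic and converges uniformly on small circles, so its limit has no poles.
The three limits are $1/q(v+n)$, $q(v-1)/q(v+n)$ and $-q(v+\frac\kappa2-1)/q(v+\frac\kappa2)$.
Therefore
\begin{equation}
\begin{array}{ll}
m(u)=0 & \mbox{for } {\rm Re}\,u>n,\\[2pt]
m(u)\le m(u-\kappa) & \mbox{for } {\rm Re}\,u>\frac{n-1}2,\\[2pt]
m(u)\le m(u-1) & \mbox{for } {\rm Re}\,u>\frac\kappa2 .
\end{array}\label{constraints}
\end{equation}
The mirror images hold as well, because $q$ is even.

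(iii) {\em The lowest pattern.}
Let $\nu(z)=\min\{m(z+\frac\kappa2),m(z-\frac\kappa2)\}$, which counts pairs $z\pm\frac\kappa2$.
By Eq.~(\ref{constraints}), $\nu$ vanishes unless $|{\rm Re}\,z|\le\frac{n-1}2$.
Different $z$ therefore use different roots.
Also $\nu(z)=m(z\pm\frac\kappa2)$ for $\pm{\rm Re}\,z>-1$.
It follows that every unpaired root has $|{\rm Re}\,u|\le\frac{n-1}2$, and that $\nu(z)\le\nu(z\mp1)$ for $\pm{\rm Re}\,z>0$.

The pairs thus split into chains $z_-,z_-+1,\dots,z_+$ whose end points have real parts
\[
-\tfrac{n-1}2\le x_-\le0\le x_+\le\tfrac{n-1}2 .
\]
Put $\bar\varepsilon=\varepsilon_n/2n=\kappa^2/4+(n^2-1)/12$ and $f(x)=\frac13x(x^2-n^2/4)$.
The sum over the roots of one chain telescopes:
\[
\sum\left[({\rm Re}\,u)^2-\bar\varepsilon\right]=2f(x_++\tfrac12)-2f(x_--\tfrac12)\le0 .
\]
Equality holds only for $x_\pm=\pm\frac{n-1}2$.
An unpaired root has $({\rm Re}\,u)^2<\bar\varepsilon$.
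Hence $\lim E\ge-M\varepsilon_n$, with equality only if $q\to\prod_p(v-p)^M$.
Equation (\ref{trial}) forces equality on every subsequence.

(iv) {\em Exponential accuracy.}
Let $q_p(z)$ be the monic polynomial of degree $M$ whose zeros are the $u-p$ for the roots $u$ near $p$.
The dominance in (ii) is exponentially strong.
Apply the cancellation principle on circles of radius $\frac18$.
From $U$ we get $q_{p-\kappa}=q_p+O(\mathrm e^{-\eta L})$ for $p>\frac{n-1}2$.
From $T_1$ we get $q_{p-1}=q_p+O(\mathrm e^{-\eta L})$ for $p>\frac\kappa2$.
These links and their mirror images connect all $p$.
If $w_1,\dots,w_M$ are the zeros of $q_{-n}$, then
\begin{equation}
E=-M\varepsilon_n-2n\sum_jw_j^2+O(\mathrm e^{-\eta L}).\label{Edilute}
\end{equation}

(v) {\em Quantum numbers.}
The function $T/\tau_{00n}$ is holomorphic near $v=0$ and vanishes at the $w_j$, counted with multiplicity.
On a small fixed circle about $0$, the terms other than $\tau_{n00}$ and $\tau_{00n}$ contribute $O(\mathrm e^{-\eta L})$ to it.
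Moreover $\tau_{n00}/\tau_{00n}=\mathrm e^{2nvL}q(v-n)/q(v+n)$, and the factor $q_{-n}/q_n$ in this ratio is exponentially close to $1$.
Taking the radius small compared with $\eta$, we find
\[
T/\tau_{00n}=1+r(v)+(-1)^M\mathrm e^{2nvL+\varphi(v)},\qquad \varphi(v)\to M\sum_{p\in{\cal P}}\ln\frac{p-v}{p+v}.
\]
Here $r$ and $\varphi$ are holomorphic in the disc, and $r$ is exponentially small by the maximum principle.

For large $L$ the map $v\mapsto2nvL+\varphi(v)-\ln(1+r(v))$ is univalent on a smaller disc.
The $w_j$ are therefore simple, and $2nLw_j=2\pi\mathrm iI'_j+o(1)$ with {\em distinct} $I'_j\in\mathbb Z+\frac{M+1}2$.
Comparing Eqs.~(\ref{trial}) and (\ref{Edilute}) gives $\{I_j'\}=\{I_j\}$.
The $w_j$ are then of order $1/L$ apart, so the zeros of every $q_p$ are exponentially close to them.
Finally, the symmetry $u\to-\bar u$ of the roots makes ${\rm Re}\,w_j$ exponentially small. $\Box$

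\subsection{Continuation to arbitrary density}

At finite density the rational factors in $\tau_{dab}$ are themselves exponential in $L$, and the dominance has to be proved again.
Constants in this subsection depend only on $n$, $\rho_0$ and the twist.

For $s=1,2$, say that $({\rm H}_s)$ holds if the roots can be labelled so that, with $\lambda_j={\rm Im}\,u_{n,j}$,
\begin{equation}
|u_{p,j}-p-\mathrm i\lambda_j|\le sL^{-3},\qquad |Z(\lambda_j)-2\pi I_j|\le s,\qquad Z'\ge\frac L{2s}\ \mbox{ on }\mathbb R .
\end{equation}

\noindent{\bf Lemma 7.}
{\em There is an $L_0$ such that, for regular $L\ge\max(L_0,N/\rho_0)$, condition $({\rm H}_2)$ implies Eq.~(\ref{pattern}) and $({\rm H}_1)$.}

\medskip
Lemma 7 proves Eq.~(\ref{pattern}) as follows.
Fix $M$, and consider the set of $L\ge\max(L_0,N/\rho_0)$ for which $({\rm H}_1)$ holds.
It is closed, and it is nonempty by Lemma 6.
Near each of its points $({\rm H}_2)$ holds by continuity of the roots.
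Lemma 7 then gives $({\rm H}_1)$ at the regular values nearby, and by density at all values nearby.
The set is therefore also open, and so is the whole interval.
Equation (\ref{pattern}) extends to nonregular $L$ by continuity.

The rest of this subsection proves Lemma 7.

\subsubsection{Positivity of the decay rates}

The $\lambda_j$ are symmetric about zero because $q$ is real.
Define $B_L$ by $Z(B_L)=\pi M$, so that $B_L$ is bounded by a constant $B_0$.
Put $\sigma_L=Z'/2\pi L$, and let $\sigma_{\rm in}$ and $\sigma_{\rm out}$ be its restrictions to $|\lambda|\le B_L$ and $|\lambda|>B_L$.
Each $\lambda_j$ lies in its own interval $|Z-2\pi I_j|\le\pi$, so for any $f$
\begin{equation}
\Big|\sum_jf(\lambda_j)-L\int f\sigma_{\rm in}\Big|\le{\rm Var}\,f ,\label{sum}
\end{equation}
where ${\rm Var}$ is the total variation.
Since $\sigma_L=n/\pi-L^{-1}\sum_l{\cal K}(\lambda-\lambda_l)$, this gives
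\begin{equation}
\sigma_{\rm in}+{\cal K}*\sigma_{\rm in}+\sigma_{\rm out}=n/\pi+O(1/L)\quad\mbox{on }\mathbb R .\label{line}
\end{equation}
The Fourier symbol of $1+{\cal K}*$ factorizes:
\begin{equation}
A(\omega)=1+\sum_{p\in{\cal P}}\mathrm e^{-p|\omega|}=2\mathrm e^{-n|\omega|}\,\frac{\sinh(n\omega/2)\cosh(\kappa\omega/2)}{\sinh(\omega/2)} .
\end{equation}
Recall that $\sinh(x\omega)/\sinh(y\omega)$ for $0<x<y$, and $\cosh(x\omega)/\cosh(y\omega)$ for $0\le x<y$, are Fourier transforms of strictly positive integrable functions.
So is $\mathrm e^{-x|\omega|}$ for $x>0$.
The identity
\begin{equation}
1-\frac1A=\mathrm e^{-|\omega|/2}\,\frac{\sinh\frac{(n-1)\omega}2}{\sinh\frac{n\omega}2}+\mathrm e^{-|\omega|}\,\frac{\sinh\frac\omega2}{2\sinh\frac{n\omega}2\cosh\frac{\kappa\omega}2}
\end{equation}
shows that $1-1/A$ is the transform of a positive function ${\cal R}$ of mass $1-1/2n$.
Equation (\ref{line}) becomes
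\begin{equation}
\sigma_L=\frac1{2\pi}+{\cal R}*\sigma_{\rm out}+O(1/L).\label{holes}
\end{equation}
Thus $Z'\ge L-O(1)$, which is the third part of $({\rm H}_1)$.

For $p=1,\dots,n$ define
\[
\Phi_p(\lambda)=p-\int\sigma_{\rm in}(\lambda')\ln\left|\frac{p+n+\mathrm i(\lambda-\lambda')}{p-n+\mathrm i(\lambda-\lambda')}\right|d\lambda' .
\]
The logarithm has Fourier transform $2\pi\mathrm e^{-n|\omega|}\sinh(p\omega)/\omega$.
Let $\hat G_p$ be this transform divided by $A$.
Then $\hat G_p(0)=\pi p/n$, and Eq.~(\ref{line}) gives $\Phi_p=G_p*\sigma_{\rm out}+O(1/L)$.
Explicitly,
\begin{align}
\hat G_p&=\pi\,\frac{\sinh(p\omega/2)}{\sinh(n\omega/2)}\int_{(p-1)/2}^{(p+1)/2}\frac{\cosh x\omega}{\cosh(\kappa\omega/2)}\,dx,\nonumber\\
\hat G_p-\hat G_{\kappa-p}&=\pi\int_{p-\kappa/2-1/2}^{p-\kappa/2+1/2}\frac{\sinh x\omega}{\sinh(n\omega/2)}\,dx .\label{kernels}
\end{align}
For $\frac\kappa2<p\le n$ the last integral runs inside $[0,\frac n2]$.
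So $G_p>0$ for all $p$, and $G_p-G_{\kappa-p}>0$ for $p>\frac\kappa2$.
We have $\sigma_{\rm out}\ge1/8\pi$ on $|\lambda|>B_0$.
For large $L$ and $|\lambda|\le B_L$ it follows that
\begin{equation}
\Phi_p\ge\eta\quad(1\le p\le n),\qquad \Phi_p-\Phi_{\kappa-p}\ge\eta\quad(\tfrac\kappa2<p\le n).\label{positive}
\end{equation}

\subsubsection{Baxter polynomials and transfer matrices}

By $({\rm H}_2)$ the $\lambda_j$ are more than $1/nL$ apart.
Let ${\cal C}_{r,j}$ be the circle of radius $1/4nL$ about $r+\mathrm i\lambda_j$, for bounded $r\in\frac12\mathbb Z$.
All estimates below are made on these circles.
Put $\Lambda(v)=\prod_j(v-\mathrm i\lambda_j)$.
Replacing $q(v)$ by $\prod_p\Lambda(v-p)$ changes it by a factor $1+O(1/L)$.

Apply Eq.~(\ref{sum}) to the logarithm, cut off at the radius of the circles.
Its variation is $O(\ln L)$, and so is the effect of moving $v$ round a circle.
Hence $Y(w)=\mathrm e^{wL}\Lambda(w-n)/\Lambda(w+n)$ satisfies
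\begin{equation}
\ln|Y|=\pm L\Phi_p(\lambda_j)+O(\ln L)\quad\mbox{on }{\cal C}_{\pm p,j}.\label{Y}
\end{equation}
Define
\[
s_a(v)=\frac{\Lambda(v-\frac{n+a}2)\,\Lambda(v+\frac{n+a}2)}{\Lambda(v-\frac{n-a}2)\,\Lambda(v+\frac{n-a}2)},
\]
which is the product of $s_1$ at the $a$ points $v-\frac{a-1}2,\dots,v+\frac{a-1}2$.
Up to factors $1+O(1/L)$,
\begin{equation}
\beta(w)=s_1(w-\tfrac\kappa2)\,Y(w),\qquad \alpha(w)=s_1(w+\tfrac\kappa2)/Y(w).\label{ab}
\end{equation}

Write $q=q_+q_-$, where $q_\pm$ contains the roots with $\pm p>0$.
Put $D(v)=q_+(v+\frac12)q_-(v-\frac12)$.
Its $N$ zeros $d$ are simple, so
\[
\frac{Q_\gamma(v)}{D(v)}=1+\sum_d\frac{r_d}{v-d},\qquad r_d=\frac{Q_\gamma(d)}{D'(d)} .
\]
For $d=u_{p,j}-\frac12$ with $p>0$, Eq.~(\ref{BQ}) reads $Q_\gamma(d)=\gamma\,\mathrm e^{-u_{p,j}L}Q_\gamma(d+1)$.
Bound $|Q_\gamma(d+1)|$ by its maximum on ${\cal C}_{p+1/2,j}$.
Bound $|D'(d)|$ from below by the minimum of $|D(v)/(v-d)|$ on ${\cal C}_{p-1/2,j}$.
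Up to a factor $1+O(1/L)$, the ratio $D(w-\frac12)/D(w+\frac12)$ equals $\Lambda(w-n)/\Lambda(w+n)$.
Therefore
\[
|r_d|\le L^{O(1)}\,\mathrm e^{-L\Phi_p(\lambda_j)}\Big(1+\max_{d'}|r_{d'}|\Big),
\]
and the same holds with $\Phi_{|p|}$ for $p<0$.
By Eq.~(\ref{positive}), $Q_\gamma/D=1+O(\mathrm e^{-\eta L})$ for all $\gamma\in\Gamma$.

Insert this into ${\cal L}_\gamma Q_\gamma=0$.
The result is a homogeneous system of $2\kappa$ linear equations for the $2\kappa$ quantities
\[
J_{\pm b}=t_{\kappa-b}(v\pm\tfrac b2)\,\frac{q(v\mp\frac12)\,D(v\pm b)}{q(v\pm b\mp\frac12)},\qquad b=1,\dots,\kappa .
\]
Its matrix is exponentially close to the fixed matrix with entries $\pm(-1)^{\kappa-b}\gamma^{\pm b}$.
A Laurent polynomial of degree at most $\kappa$ in $\gamma^{\pm1}$ that vanishes on $\Gamma$ is a multiple of $\Pi$.
The fixed matrix thus has a one-dimensional kernel, and
\[
J_{\pm b}/J_\kappa=\chi_{\kappa-b}+O(\mathrm e^{-\eta L}).
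\]
This has two consequences:
\begin{equation}
|t_a|\le{\rm const}\,|s_a|,\qquad \frac{F(w+1)}{F(w)}=1+O(\mathrm e^{-\eta L}),\qquad F(w)=\frac{q(w)}{q_+(w+\kappa)\,q_-(w-\kappa)} .\label{two}
\end{equation}
The first follows from $J_b/J_\kappa$, and the second is $J_{-\kappa}/J_\kappa$ at $v=w+\frac12$.

\subsubsection{Formation of pairs and clusters}

Inside ${\cal C}_{p,j}$, for $1\le p\le n$, the function $F$ has one zero and one pole.
Their difference is $\delta_p=u_{p,j}-u_{p-\kappa,j}-\kappa$.
Inside ${\cal C}_{n+1,j}$ it has neither, and we set $\delta_{n+1}=0$.
Integrating the logarithm of the second relation in Eq.~(\ref{two}) around ${\cal C}_{p,j}$ gives $\delta_{p+1}-\delta_p=O(\mathrm e^{-\eta L})$.
All $\delta_p$ are therefore exponentially small, so the roots form pairs.

Now let $\frac\kappa2<p\le n$ and $v\in{\cal C}_{p-\kappa/2,j}$.
By Eqs.~(\ref{Y})--(\ref{two}), the terms $t_1$ and $\alpha$ in $T_1$ are smaller than $\beta$ by the factors
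\[
L^{O(1)}\mathrm e^{-L\Phi_p},\qquad L^{O(1)}\mathrm e^{-L(\Phi_p-\Phi_{\kappa-p})}.
\]
Both are exponentially small by Eq.~(\ref{positive}).
Inside the circle $\beta(v+\frac\kappa2)$ has one zero and one pole, while $T_1$ is entire.
The cancellation principle gives $u_{p,j}-u_{p-1,j}-1=O(\mathrm e^{-\eta L})$.

The symmetry of the roots gives $u_{-p,j}=-\bar u_{p,j}$, and hence the mirror links.
All $u_{p,j}-p$ therefore agree to exponential accuracy, and their common value is $\mathrm i\lambda_j$.
This is the first relation in Eq.~(\ref{pattern}).

\subsubsection{Quantization of the cluster momenta}

Put $\Psi_d=\sum_{p=1}^d\Phi_p(\lambda_j)$.
On ${\cal C}_{0,j}$, Eqs.~(\ref{Y})--(\ref{two}) give
\[
|\tau_{dab}/s_n|\le L^{O(1)}\mathrm e^{L(\Psi_d+\Psi_b)},\qquad |\tau_{00n}/s_n|\ge L^{-O(1)}\mathrm e^{L\Psi_n}.
\]
For $1\le d\le n/2$,
\[
\Psi_n-\Psi_{n-d}-\Psi_d=\sum_{i=1}^d(\Phi_{\kappa-i}-\Phi_i)\ge\eta .
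\]
Also $\Psi_{d+1}-\Psi_d\ge\eta$.
Every term other than $\tau_{n00}$ and $\tau_{00n}$ is therefore negligible, and on ${\cal C}_{0,j}$
\[
\frac{T}{\tau_{00n}}=1+\mathrm e^{2nvL}\prod_{p\in{\cal P}}\frac{\Lambda(v-p)}{\Lambda(v+p)}+O(\mathrm e^{-\eta L}).
\]
The left-hand side and the explicit terms are holomorphic inside the circle, so the estimate holds there too.
The left-hand side vanishes at $v=u_{-n,j}+n$, which is exponentially close to $\mathrm i\lambda_j$.
At $v=\mathrm i\lambda$ the second term equals $(-1)^M\mathrm e^{\mathrm iZ(\lambda)}$.
Hence $\mathrm e^{\mathrm iZ(\lambda_j)}=\mathrm e^{2\pi\mathrm iI_j}+O(\mathrm e^{-\eta L})$.
Since $|Z(\lambda_j)-2\pi I_j|\le2<\pi$, the second relation in Eq.~(\ref{pattern}) follows.
For large $L_0$ these bounds imply the first two parts of $({\rm H}_1)$, which proves Lemma 7. $\Box$

\section{Solutions in the thermodynamic limit}

\subsection{The Fredholm equation}

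The kernel ${\cal K}$ is positive definite, so the first equation in (\ref{Fredholm}) has a unique solution for each $B$.
Extend $\sigma$ to $\mathbb R$ by that equation.
It then satisfies Eq.~(\ref{holes}) without error term.
Since ${\cal R}$ is positive with mass less than one, $\sigma\ge1/2\pi$.
Differentiating Eq.~(\ref{Fredholm}) gives $d\rho/dB=4\pi\sigma(B)^2$.
So each $\rho>0$ determines exactly one $B$, and $e(\rho)$ is real analytic.

Let $\sigma$ and $B$ belong to $\rho=N/L$.
Equation (\ref{line}) and $\int\sigma_{\rm in}=M/L$ give $B_L=B+O(1/L)$ and $\sigma_L=\sigma+O(1/L)$.
By Eq.~(\ref{pattern}),
\begin{equation}
E=\sum_{j=1}^M\left(2n\lambda_j^2-\varepsilon_n\right)+O(\mathrm e^{-\eta L}).\label{Esum}
\end{equation}
Equation (\ref{sum}) now shows that $E/L\to e(\rho)$ for the twisted groundstate.

To remove the twist, use the gauge in which it shifts each momentum $\hat p$ by $\theta/L$, with $|\theta|<\pi$.
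For $0<x<1$,
\[
(1-x)(\hat p-\theta/L)^2-\frac{\pi^2}{xL^2}\le\hat p^2\le(1+x)(\hat p-\theta/L)^2+\frac{2\pi^2}{xL^2}.
\]
The periodic energy therefore lies between $(1\mp x)$ times the twisted energies at couplings $c/(1\mp x)$, up to $O(N/xL^2)$.
Let $L\to\infty$ and then $x\to0$.
Since $e$ is continuous in $c$, Theorem 1 follows. $\Box$

\subsection{Finite-size correction}

We now follow the Euler--Maclaurin method of de Vega and Woynarovich (1985).
By Eq.~(\ref{pattern}), the $\lambda_j$ are the midpoints of their intervals in the variable $Z$, to exponential accuracy.
For smooth $f$, Eq.~(\ref{sum}) therefore improves to
\begin{equation}
\sum_jf(\lambda_j)=L\int_{-B_L}^{B_L}f\sigma_L-\frac1{24L}\left[\frac{f'}{\sigma_L}\right]_{-B_L}^{B_L}+O(L^{-3}).\label{EM}
\end{equation}
In particular $B_L-B$ and $\sigma_L-\sigma$ are $O(L^{-2})$.

Define the dressed energy on $\mathbb R$ by
\[
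{\cal E}(\lambda)+\int_{-B}^B{\cal K}(\lambda-\lambda'){\cal E}(\lambda')\,d\lambda'=2n\lambda^2-\mu ,
\]
with $\mu$ fixed by ${\cal E}(\pm B)=0$.
The definition of $\sigma_L$ gives the exact identity
\[
\sum_j(2n\lambda_j^2-\mu)=\frac{nL}\pi\int_{-B}^B{\cal E}+\Big[\sum_j{\cal E}(\lambda_j)-L\int_{-B}^B{\cal E}\sigma_L\Big].
\]
By symmetry of the kernel, the first term is $L\int_{-B}^B(2n\lambda^2-\mu)\sigma$.
By Eq.~(\ref{EM}), the bracket is $-\pi v_c/6L+O(L^{-3})$, with $v_c={\cal E}'(B)/2\pi\sigma(B)$.
Together with Eq.~(\ref{Esum}) this gives Eq.~(\ref{FSC}).

It remains to identify $v_c$.
Differentiating the equations for $\sigma$ and ${\cal E}$ with respect to $\lambda$ and $B$ gives
\[
\rho=\sigma(B)\,{\cal E}'(B),\qquad \frac{d\mu}{dB}=2nv_c,\qquad e'(\rho)=\frac{\mu-\varepsilon_n}{2n}.
\]
With $d\rho/dB=4\pi\sigma(B)^2$ these yield $v_c>0$ and $v_c^2=2\rho e''(\rho)$.
This completes the proof of Theorem 2, and shows that $e$ is strictly convex. $\Box$

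\subsection{Strong attraction and the spin-3/2 gas}

We restore $c$.
For $\rho\ll c$ the kernel is $h_n/\pi c+O(\lambda^2/c^3)$, where $h_n=\sum_{p\in{\cal P}}1/p$.
Equations (\ref{energy}) and (\ref{Fredholm}) give
\begin{equation}
e(\rho)=-\frac{(n+1)(2n+1)}6\,c^2\rho+\frac{\pi^2\rho^3}{48n^4}\left(1-\frac{h_n\rho}{2n^2c}\right)^{-2}+O(\rho^6/c^3).
\end{equation}
To this order the clusters behave as hard rods of length $h_n/nc$.
For $n=1$ this reproduces the known expansion of the Gaudin--Yang energy with coupling $2c$.

For spin 3/2 the couplings are $g_0=-6c$ and $g_2=-2c$, and ${\cal P}=\{1,3,4\}$.
A quartet has quasimomenta $\lambda\pm\mathrm ic$ and $\lambda\pm2\mathrm ic$.
Its binding energy is $10c^2$, compared with $9c^2$ for two separate singlet pairs.
The equation of state begins
\begin{equation}
e(\rho)=-\frac52c^2\rho+\frac{\pi^2\rho^3}{768}\left(1-\frac{19\rho}{96c}\right)^{-2}+O(\rho^6/c^3).
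\end{equation}
Theorem 2 shows that the quartet pattern persists at every density.
Equation (\ref{FSC}) has the conformal form with central charge $1$ (Bl\"ote, Cardy and Nightingale, 1986; Affleck, 1986).
It contains no additional $1/L$ term of the kind that a critical Ising mode would produce.

\section{Conclusion and outlook}

We have determined the groundstate of the attractive $Sp(2n)$ Fermi gas for all $n$ and all couplings, including the $SO(5)$ case left open by Guan, Batchelor and Lee (2013).
The root pattern, the equation of state and the finite-size correction were derived from the Hamiltonian.
The equation of state is analytic and strictly convex, so there is no phase separation and no singularity in the energy between weak and strong coupling.
The results concern zero temperature, zero field and particle numbers divisible by $2n$.
The following questions remain.

(a) {\em Distance to the Ising transition.}
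We have not proved an excitation gap or computed correlation functions.
For $n=2$, the kernels $G_p$ in Eq.~(\ref{kernels}) decay as $\mathrm e^{-\pi|\lambda|/3c}$, whereas $G_2-G_1$, which binds two pairs, decays as $\mathrm e^{-\pi|\lambda|/c}$.
This suggests that at weak coupling the scale for splitting a quartet is exponentially smaller than the spin gap.
That would explain why the model appears critical at one loop, but we offer it only as an interpretation.

(b) {\em Zeeman fields.}
Reflection positivity does not apply at nonzero polarization.
The full phase diagram needs another way to identify the groundstate.

(c) {\em Finite temperature.}
The functions of Lemma 3 are natural starting points for thermodynamic BA equations, and hence for the quantum criticality of this gas.

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Affleck, I., 1986, Phys. Rev. Lett. {\bf 56}, 746.
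\item Bl\"ote, H. W. J., J. L. Cardy, and M. P. Nightingale, 1986, Phys. Rev. Lett. {\bf 56}, 742.
\item Controzzi, D., and A. M. Tsvelik, 2006, Phys. Rev. Lett. {\bf 96}, 097205.
\item de Vega, H. J., and F. Woynarovich, 1985, Nucl. Phys. B {\bf 251}, 439.
\item Gaudin, M., 1967, Phys. Lett. A {\bf 24}, 55.
\item Girardeau, M., 1960, J. Math. Phys. {\bf 1}, 516.
\item Guan, X.-W., M. T. Batchelor, and C. Lee, 2013, Rev. Mod. Phys. {\bf 85}, 1633; arXiv:1301.6446.
\item Jiang, Y., J. Cao, and Y. Wang, 2009, Europhys. Lett. {\bf 87}, 10006; arXiv:0901.0156.
\item Jiang, Y., J. Cao, and Y. Wang, 2011, J. Phys. A {\bf 44}, 345001; arXiv:1006.2118.
\item Jiang, Y., X.-W. Guan, J. Cao, and H.-Q. Lin, 2015, Nucl. Phys. B {\bf 895}, 206; arXiv:1505.01532.
\item Kato, T., 1966, {\em Perturbation Theory for Linear Operators} (Springer, Berlin), Chap. VII.
\item K\"oper, H., and T. Gasenzer, 2026, arXiv:2604.27885.
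\item Kulish, P. P., N. Yu. Reshetikhin, and E. K. Sklyanin, 1981, Lett. Math. Phys. {\bf 5}, 393.
\item Kuniba, A., M. Okado, J. Suzuki, and Y. Yamada, 2002, J. Phys. A {\bf 35}, 1415; arXiv:math/0109140.
\item Lecheminant, P., E. Boulat, and P. Azaria, 2005, Phys. Rev. Lett. {\bf 95}, 240402.
\item Li, G.-L., P. Xue, P. Sun, H. Yang, X. Xu, J. Cao, T. Yang, and W.-L. Yang, 2021, Nucl. Phys. B {\bf 965}, 115333; arXiv:2011.02746.
\item Lieb, E. H., 1989, Phys. Rev. Lett. {\bf 62}, 1201.
\item Reshetikhin, N. Yu., 1985, Theor. Math. Phys. {\bf 63}, 555.
\item Sutherland, B., 1968, Phys. Rev. Lett. {\bf 20}, 98.
\item Takahashi, M., 1970, Prog. Theor. Phys. {\bf 44}, 899.
\item Tsuboi, Z., 1999, Physica A {\bf 267}, 173; arXiv:0911.5390.
\item Wu, C., 2005, Phys. Rev. Lett. {\bf 95}, 266404; arXiv:cond-mat/0409247.
\item Yang, C. N., 1967, Phys. Rev. Lett. {\bf 19}, 1312.
\item Yang, C. N., and C. P. Yang, 1966, Phys. Rev. {\bf 150}, 321.
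\end{list}

\end{document}
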